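# Yukawa logarithms in top quark production at lepton colliders beyond one loop

Claude

*Autonomous unpublished manuscript*

## Abstract

The production of a $t\bar t$ pair at a lepton collider is considered at energies much larger than all masses. It is shown that the anomalous dimension governing its Yukawa logarithms is the field anomalous dimension plus a one-dimensional integral of a vertex with one loop fewer. The relation holds to first order in the gauge couplings and to all orders in the Yukawa and scalar couplings. It yields the complete two-loop term and the three-loop terms linear in the gauge couplings. Explicit expressions are given in the Standard Model and in its minimal supersymmetric extension, together with a resummation that contains every two-loop logarithm distinguishing top from charm production.

## I. Introduction

In Ref. [1] the process $l^+l^-\to t\bar t$ was studied at one loop in the TeV region, for the Standard Model (SM) and the Minimal Supersymmetric Standard Model (MSSM). The top amplitudes were obtained from the charm ones by adding "massive" linear Sudakov logarithms, proportional to $m_t^2$ and $m_b^2$. The MSSM coefficients followed from the SM ones through $m_t^2\to2m_t^2(1+\cot^2\beta)$ and $m_b^2\to2m_b^2(1+\tan^2\beta)$. The effects were large enough for the authors to call for a two-loop calculation.

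The one-loop Yukawa logarithms have since been exponentiated [2]. The two highest two-loop logarithms are known for heavy quarks [3] and have recently been automated [4]. For light fermions all four are known, the linear one in an equal-mass approximation [5]. The effective theory resummation of Ref. [6] includes the top quark with its one-loop Yukawa anomalous dimension.

The linear two-loop logarithm of top production also requires the two-loop Yukawa terms of the collinear anomalous dimension, including those that contain gauge couplings. On-shell methods have given infrared anomalous dimensions in simple models and for the first SM generation [7], and two-loop Higgs exchange has been studied in an $SU(N)$ model [8]. The closest result is that of Ref. [9], where the mixed two-loop term is computed for the adjoint $\epsilon$-scalars of dimensional reduction. We have not found in the literature the full top-quark coefficients, or any mixed three-loop term.

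The purpose of this paper is to derive these quantities from a relation valid at any loop order. The comparison of top with charm, introduced in Ref. [1], then turns them into predictions. The two-loop result is complete. At three loops we do not obtain the terms quadratic in the gauge couplings.

Section II describes the ratio of top to charm amplitudes. Section III derives the general relation and evaluates it. Section IV gives the SM and MSSM expressions, and Section V the conclusions. The vertex integrals are computed in Appendix A, and checks are collected in Appendix B.

## II. General description of $t\bar t$ production beyond one loop

We consider the virtual amplitudes ${\cal A}^f_{\lambda\chi}$, where $f=t,c$ and $\lambda,\chi=L,R$ are the lepton and quark chiralities. The angle $\theta$ is fixed and $s$ is much larger than all squared masses, superpartners included. We neglect flavour mixing, the top width and the Yukawa couplings of the first two generations.

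We write $a_{1,2,3}=(g'^2,g^2,g_s^2)/16\pi^2$ and $a_{t,b,\tau}=y^2_{t,b,\tau}/16\pi^2$, in the $\overline{\rm MS}$ scheme for the SM and the $\overline{\rm DR}$ scheme for the MSSM. A dot denotes $d/d\ln\mu^2$. Gauge couplings are absorbed into the charges, so that $q_iq_j$ stands for $\sum_A a_A\,T^A_i\!\cdot T^A_j$ and $C_i=q_i^2$. Thus

$$
C_Q=\tfrac43a_3+\tfrac34a_2+\tfrac1{36}a_1,\quad C_t=\tfrac43a_3+\tfrac49a_1,\quad C_b=\tfrac43a_3+\tfrac19a_1,\quad C_H=\tfrac34a_2+\tfrac14a_1 .
$$

Our starting point is the standard factorization of wide-angle amplitudes [6,10]. Up to power corrections,

$$
{\cal A}^f_{\lambda\chi}=Z^f_\chi(\mu)\,M_{\lambda\chi}(s,\theta,\mu)\cdot{\cal C}^f_{\lambda\chi}(s,\theta,\mu),\qquad
\frac{d\,{\cal C}^f}{d\ln\mu}=\big(\Gamma_0+2\gamma^{\rm col}_{f_\chi}\big)\,{\cal C}^f .
\tag{2.1}
$$

The hard coefficient ${\cal C}$ is computed in the massless symmetric theory. The factor $M$ contains the soft function, the lepton factors and the rapidity logarithm. Both $M$ and the matrix $\Gamma_0$ depend on the quark only through its gauge quantum numbers. The factor $Z^f_\chi$ depends on the masses and on the photon and gluon regulator, but not on $s$ or $\theta$. The collinear anomalous dimension $\gamma^{\rm col}$ is the non-cusp anomalous dimension of the operator $W^\dagger\psi$, with $W$ a light-like Wilson line. Its one-loop gauge part is $-3C_i$.

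Define $\delta_\chi=\gamma^{\rm col}_{t_\chi}-\gamma^{\rm col}_{c_\chi}$. Since $\delta_\chi$ commutes with $\Gamma_0$, evolving from $\sqrt s$ down to a fixed scale $\mu_0$ gives

$$
{\cal A}^t_{\lambda\chi}=Z_\chi\,\exp\Big[-\int_{\mu_0^2}^{s}\frac{d\mu^2}{\mu^2}\,\delta_\chi\Big]\sum_{X=B,W}\big(1+\kappa^X_\chi(s)+\dots\big)\,{\cal A}^{c,X}_{\lambda\chi}.
\tag{2.2}
$$

Here $Z_\chi=Z^t_\chi/Z^c_\chi$, and ${\cal A}^{c,X}$ is the part of the charm amplitude that evolves from the hard exchange of the gauge boson $X$. The dots denote two-loop hard terms without large logarithms, and a common phase has been dropped.

Throughout the paper, $\sum$ without an index runs over the one-loop Yukawa self-energy graphs of a line $i$ of charge $q$. For a fermion, each graph contains a fermion $\psi$ and a scalar $\phi$, with $q=q_\psi+q_\phi$. It contributes an amount $h$ to the one-loop Yukawa anomalous dimension $\gamma_i=\sum h$. Appendix A gives

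$$
\kappa^X=\sum h\,\big(3-2q_\psi/q\big),
\tag{2.3}
$$

where $q_\psi/q$ is the fraction of the $X$ charge carried by $\psi$.

The one-loop value $\delta_\chi=\gamma_i$ reproduces the massive terms of Ref. [1]. It remains to compute $\delta_\chi$ at higher orders.

## III. Massive contributions from the final top lines

### A. Reduction to a vertex with one loop fewer

We work in the Feynman gauge, with $d=4-2\epsilon$, to first order in $a_{1,2,3}$. The graphs with no gauge boson attached to $W$ give the field anomalous dimension $\gamma^{\rm fld}$. The self-energy of $W$ vanishes because its direction $n$ is light-like. In the only remaining graphs, a gauge boson connects $W$ to the current $J^\mu$ of the gaugeless theory.

These graphs involve the exact gaugeless matrix element $V^\mu$ of $T\,\psi(0)J^\mu(k)$ between the vacuum and a particle of momentum $p$, with $p^2=0$. We normalize it to the matrix element of $\psi(0)$ and set $\ell=p+k$.

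The function $V^\mu$ is finite when expressed through renormalized couplings. Its ultraviolet divergences cancel by the Ward identity. It has no collinear divergence at $p^2=0$, because it is the coefficient of $\psi$ and its derivatives in the operator product $J\times\psi$, and all other operators with these quantum numbers have higher twist.

The Ward identity $k\cdot V=q\,u(p)$ leaves two form factors:

$$
V^\mu=\frac1{k^2}\Big[q\,k^\mu+A\,(2p^\mu-\omega k^\mu)+E\,(\not k\gamma^\mu-k^\mu)\Big]u(p),\qquad \omega=\frac{2p\cdot k}{k^2}.
\tag{3.1}
$$

At tree level $A=E=q/(1+\omega)$, and we call the loop parts $\delta A$ and $\delta E$. For a scalar field the $E$ term is absent.

We need two properties of these functions. First, let $k^2\to0$ at fixed $\ell^2$. The coefficients of $p^\mu$, $k^\mu$ and $\not k\gamma^\mu$ grow at most logarithmically, since the symmetric theory has no one-particle pole in the current channel. Hence $\delta E=O(\omega^{-1})$ and $\delta A=O(\omega^{-2})$, up to logarithms.

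Second, every Feynman denominator is a positive combination of $K^2=-k^2$ and $-\ell^2=K^2(1+\omega)$, so the only cut in $\omega$ is $\omega\le-1$. At each order, and apart from a factor $(K^2)^{-j\epsilon}$, we may therefore write

$$
\delta A=\int_0^1\frac{\sigma(x)\,dx}{1+x\omega},\qquad
\int_0^1\frac{\sigma}{x}\,dx=0,\qquad
\int_0^1\frac{\sigma}{x}\ln x\,dx=\int_0^\infty\delta A\,d\omega .
\tag{3.2}
$$

The first representation holds for $\delta E$ as well.

Give the gauge boson a mass $m$ as infrared regulator, and let $[dk]=\mu^{2\epsilon}e^{\epsilon\gamma_E}d^dk/i\pi^{d/2}$. The Wilson line graph is $q\int[dk]\,n\cdot V/[(n\cdot k)(k^2-m^2)]$. Its tree part gives the cusp term and contributes $-c\,C_i$ to $\gamma^{\rm col}$, with $c=4$ for a fermion and $c=2$ for a scalar [6]. After the collinear projection with $\not n$, its loop part is

$$
I=q\int\frac{[dk]}{k^2(k^2-m^2)}\Big[\delta E+\delta A\Big(\frac{2n\cdot p}{n\cdot k}-\omega\Big)\Big].
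\tag{3.3}
$$

Now $k^2(1+x\omega)=(k+xp)^2$, and $(K^2)^{-j\epsilon}/(k^2-m^2)$ is a dispersive superposition of propagators $1/(k^2-m'^2)$. For each of them, one Feynman parameter gives

$$
\int\frac{[dk]\;\varphi(n\cdot k)}{(k^2-m'^2)(k+xp)^2}=e^{\epsilon\gamma_E}\Gamma(\epsilon)\Big(\frac{\mu^2}{m'^2}\Big)^{\epsilon}\int_0^1dt\,(1-t)^{-\epsilon}\,\varphi(-tx\,n\cdot p).
\tag{3.4}
$$

For $\varphi=1$ this is independent of $x$. Therefore $\delta E$ may be replaced by $\delta E(0)$, and the term $\omega\,\delta A$ drops out. For $\varphi=2n\cdot p/n\cdot k$, a cut-off $tx>x_0$ gives $-2(1-\epsilon)[\ln(x/x_0)+\text{const}]/x$ times the result for $\varphi=1$. The cut-off and the constant cancel by Eq. (3.2). Thus $I$ has no rapidity divergence, and

$$
I=q\int_0^\infty\frac{dK^2}{K^2+m^2}\Big(\frac{\mu^2}{K^2}\Big)^{\epsilon}F,\qquad
F=\frac{e^{\epsilon\gamma_E}}{\Gamma(2-\epsilon)}\Big[\delta E(0)-2(1-\epsilon)\int_0^\infty\delta A\,d\omega\Big].
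\tag{3.5}
$$

The soft graphs of this order contain no Yukawa coupling, so no further subtraction is needed.

To extract the poles, write $F=\sum_n\epsilon^nF_n$ in terms of the running couplings at the scale $K$. Let ${\cal N}$ count the loops in a monomial of the couplings, and let ${\cal D}$ be $d/d\ln\mu^2$ in the four-dimensional gaugeless theory. For any function $Y$ of the couplings,

$$
\frac{d}{d\ln K^2}\big[K^{-2\epsilon}Y\big]=K^{-2\epsilon}\big[{\cal D}-\epsilon(1+{\cal N})\big]Y .
$$

Total derivatives give finite boundary terms. In the divergent part of $I$, each factor $\epsilon$ can therefore be replaced by ${\cal D}(1+{\cal N})^{-1}$. The resulting integrand $\bar F$ is independent of $\epsilon$, and its integral from $K^2=\mu^2$ to infinity is the minimal counterterm. Since a pole $1/\epsilon$ corresponds to an anomalous dimension $-2$, we obtain

$$
\boxed{\;\gamma_i^{\rm col}=\gamma_i^{\rm fld}-c\,C_i-2q\bar F+O(a_{1,2,3}^2),\qquad \bar F=\sum_{n\ge0}\big[{\cal D}(1+{\cal N})^{-1}\big]^nF_n\;}
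\tag{3.6}
$$

This holds to all orders in the Yukawa and scalar couplings. The $n$-loop term of $\gamma^{\rm col}-\gamma^{\rm fld}$ requires only the gaugeless vertex at $n-1$ loops.

### B. Two loops

For a fermion, Appendix A gives

$$
\bar F^{(1)}=2\sum h\,(\zeta_2q-q_\phi).
\tag{3.7}
$$

The Yukawa part of the two-loop field anomalous dimension is known for any renormalizable theory [11]. In our notation it is

$$
\sum h\big[-\tfrac12\gamma_\psi-\tfrac32\gamma_\phi+9C_\phi-\tfrac12C_\psi-\tfrac72C_i\big].
$$

Using $2qq_\phi=C_i+C_\phi-C_\psi$, we find

$$
\delta=\sum h\Big[1-\tfrac12\gamma_\psi-\tfrac32\gamma_\phi+11C_\phi-\tfrac52C_\psi-\big(\tfrac32+4\zeta_2\big)C_i\Big]+\text{three loops}.
\tag{3.8}
$$

This is complete, because a two-loop term containing a Yukawa coupling is at most linear in $a_{1,2,3}$.

### C. Three loops

We now restrict to Yukawa interactions of the form $y\,\phi\psi\psi'+{\rm h.c.}$ in which $y$ vertices connect only to $y^*$ vertices. This covers the gaugeless MSSM, and the SM with $y_b=y_\tau=0$.

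Let $\gamma_i^{(2)}$ be the two-loop gaugeless field anomalous dimension. For each graph define

$$
\rho=\gamma_i+\gamma_\psi+\gamma_\phi,\qquad \hat q_\psi=2{\sum}'h'q_{\psi'},
$$

where the primed sum runs over the self-energy graphs of the internal fermion. Then ${\cal D}h=h\rho$. For a fermion, Appendix A gives

$$
\bar F^{(2)}=q\Big[2\zeta_2\gamma_i^{(2)}-2\zeta_3\gamma_i^2+(5\zeta_3-\zeta_2)\,{\cal D}\gamma_i\Big]
+\sum h\Big[q_\phi\big(\gamma_i+\gamma_\psi+3\gamma_\phi-2\zeta_2\rho\big)-2\hat q_\psi\Big].
\tag{3.9}
$$

For a scalar it gives

$$
\bar F^{(1)}=2\zeta_2q\gamma_i,\qquad
\bar F^{(2)}=q\Big[2\zeta_2\gamma_i^{(2)}-2\zeta_3\gamma_i^2+(5\zeta_3-2\zeta_2)\,{\cal D}\gamma_i\Big].
\tag{3.10}
$$

### D. The supersymmetric case

In the $\overline{\rm DR}$ scheme both members of a chiral multiplet have the same $\gamma^{\rm col}$, so we may use the scalar. The $\epsilon$-scalars do not couple to $W$, and Eq. (3.6) is unchanged. We only need to relate $\gamma^{\rm fld}$ of the scalar to the superfield anomalous dimension $\gamma^\Phi$.

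With the kinetic term $\bar\Phi e^{2g{\cal V}}\Phi$, the scalar of the Wess–Zumino gauge is the lowest component of $e^{g{\cal V}}\Phi$. In the supersymmetric Feynman gauge, its renormalization differs from that of $\Phi$ through the graph in which the explicit ${\cal V}$ is contracted with the matter current. This graph is logarithmically divergent, so the external superfield can be taken to be a constant $\Phi_0$.

The graph then involves the linear response of $\Phi$ to ${\cal V}$. Chirality and $R$ symmetry restrict this response to the form $f(\Box)\bar D^2D^2{\cal V}\,\Phi_0$. For a chiral ${\cal V}$ it must be the gauge transformation $-2g{\cal V}\Phi_0$, which fixes $f$ to its tree value. The difference of anomalous dimensions therefore keeps its one-loop value, $\gamma^{\rm fld}=\gamma^\Phi+2C_i$.

In a Wess–Zumino model, $\gamma_i^{(2)}=\gamma_i^2-{\cal D}\gamma_i$. Through three loops and to first order in the gauge couplings, Eqs. (3.6) and (3.10) then give

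$$
\gamma_i^{\rm col}=\gamma_i^\Phi-4\zeta_2C_i\gamma_i-2C_i\Big[2(\zeta_2-\zeta_3)\gamma_i^2+(5\zeta_3-4\zeta_2)\,{\cal D}\gamma_i\Big].
\tag{3.11}
$$

## IV. Asymptotic behaviour of $t\bar t$ production

We list first the anomalous dimensions through two loops, then the resulting energy dependence, and finally the three-loop terms.

In the SM, $\gamma_Q=(a_t+a_b)/2$, $\gamma_t=a_t$, $\gamma_b=a_b$ and $\gamma_H=3a_t+3a_b+a_\tau$. Equation (3.8) gives

$$
\delta_R=a_t\Big[1-\tfrac{19}4(a_t+a_b)-\tfrac32a_\tau-\tfrac{16}3a_3+\tfrac{51}8a_2+\tfrac{145}{72}a_1-4\zeta_2C_t\Big],
\tag{4.1}
$$

$$
\begin{aligned}
\delta_L={}&\frac{a_t+a_b}{2}\Big[1-\tfrac32a_\tau-\tfrac{16}3a_3+\tfrac{57}8a_2-4\zeta_2C_Q\Big]\\
&-\tfrac52(a_t^2+a_b^2)-\tfrac92a_ta_b+\tfrac1{144}(115a_t+175a_b)\,a_1 .
\end{aligned}
\tag{4.2}
$$

The hard terms of Eq. (2.3) are

$$
\kappa_R^B=\tfrac52a_t,\qquad\kappa_L^B=-\tfrac52a_t+\tfrac72a_b,\qquad\kappa_L^W=\tfrac32(a_t+a_b).
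\tag{4.3}
$$

In the MSSM, $\gamma_Q=a_t+a_b$ and $\gamma_t=2a_t$. Equation (3.11), with the two-loop $\gamma^\Phi$ listed in Ref. [12], gives

$$
\delta_R=2a_t\Big[1-4a_t-a_b+3a_2-\tfrac13a_1-4\zeta_2C_t\Big],
\tag{4.4}
$$

$$
\delta_L=a_t\Big[1-5a_t+\tfrac43a_1-4\zeta_2C_Q\Big]+a_b\Big[1-5a_b-a_\tau+\tfrac23a_1-4\zeta_2C_Q\Big].
\tag{4.5}
$$

Each superpotential term now produces two graphs, in which the roles of fermion and scalar are exchanged. Hence $\kappa_R=4a_t$ and $\kappa_L=2(a_t+a_b)$, for both $B$ and $W$ exchange.

Inserted in Eq. (2.2), with two-loop running couplings, these expressions resum the Yukawa logarithms at next-to-leading order. Given the charm amplitudes and the one-loop constants $Z_\chi$ [6], they determine all two-loop logarithms of the four top amplitudes. The eight observables of Ref. [1] are built from the quantities $|{\cal A}^t_{\lambda\chi}|^2(1\pm\cos\theta)^2$, with the upper sign for $\lambda=\chi$.

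A single value of $\kappa$ enters each amplitude, except the $LL$ amplitude of the SM. In all other cases $Z_\chi$ and the charm amplitude drop out of the slope

$$
{\cal S}_\chi\equiv-\frac{d}{d\ln s}\ln\Big|\frac{{\cal A}^t_{\lambda\chi}}{{\cal A}^c_{\lambda\chi}}\Big|=\big(\delta_\chi-\dot\kappa_\chi\big)_{\mu^2=s}+\text{three loops}.
\tag{4.6}
$$

This slope is independent of the angle and of all masses. For brevity we display it for a right-handed lepton and $a_b=a_\tau=0$. The one-loop running is

$$
\frac{\dot a_t}{a_t}=\tfrac92a_t-8a_3-\tfrac94a_2-\tfrac{17}{12}a_1\ \ \text{(SM)},\qquad
\frac{\dot a_t}{a_t}=6a_t-\tfrac{16}3a_3-3a_2-\tfrac{13}9a_1\ \ \text{(MSSM)},
$$

and we obtain

$$
\begin{aligned}
{\cal S}_R^{\rm SM}&=a_t\Big[1-16a_t+\tfrac{44}3a_3+12a_2+\tfrac{50}9a_1-4\zeta_2C_t\Big],\\
{\cal S}_L^{\rm SM}&=\tfrac12a_t\Big[1+\tfrac{35}2a_t-\tfrac{136}3a_3-\tfrac{33}8a_2-\tfrac{395}{72}a_1-4\zeta_2C_Q\Big],\\
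{\cal S}_R^{\rm MSSM}&=2a_t\Big[1-16a_t+\tfrac{32}3a_3+9a_2+\tfrac{23}9a_1-4\zeta_2C_t\Big],\\
{\cal S}_L^{\rm MSSM}&=a_t\Big[1-17a_t+\tfrac{32}3a_3+6a_2+\tfrac{38}9a_1-4\zeta_2C_Q\Big].
\end{aligned}
\tag{4.7}
$$

The prefactors are the results of Ref. [1]. For illustration take $y_t=0.81$, $g_s=1.00$, $g=0.63$ and $g'=0.36$ in both models, values typical of a few TeV. The four brackets are then $1.00$, $0.70$, $0.97$ and $0.95$.

We turn to three loops, with $a_b=a_\tau=0$, and let $w_\chi=-2q\bar F^{(2)}$ be the amount to be added to the field anomalous dimension. The SM inputs of Eq. (3.9) are $\rho=\frac92a_t$ and

| line | $h$ | $\gamma_i^{(2)}$ | $qq_\phi$ | $q\hat q_\psi$ |
|---|---|---|---|---|
| $t_R$ | $a_t$ | $-\frac{19}4a_t^2$ | $\frac13a_1$ | $a_tC_t$ |
| $Q$ | $\frac12a_t$ | $-\frac52a_t^2$ | $\frac34a_2-\frac1{12}a_1$ | $2a_t(C_Q-\frac34a_2)$ |

They give

$$
\begin{aligned}
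w_R^{\rm SM}&=a_t^2\Big[(4+28\zeta_2-41\zeta_3)\,C_t+(6\zeta_2-7)\,a_1\Big],\\
w_L^{\rm SM}&=a_t^2\Big[\big(4+\tfrac{29}2\zeta_2-\tfrac{43}2\zeta_3\big)C_Q-3a_2+\tfrac18(6\zeta_2-7)(9a_2-a_1)\Big].
\end{aligned}
\tag{4.8}
$$

In the MSSM, where $w_\chi$ is added to $\gamma^\Phi$, Eq. (3.11) gives

$$
w_R^{\rm MSSM}=(80\zeta_2-104\zeta_3)\,C_t\,a_t^2,\qquad w_L^{\rm MSSM}=(44\zeta_2-56\zeta_3)\,C_Q\,a_t^2 .
\tag{4.9}
$$

The three-loop field anomalous dimensions are known [12,13]. Adding their strong part, we obtain the coefficients of $a_3a_t^2$:

| | field, Refs. [12,13] | $\delta_\chi$ |
|---|---|---|
| SM, $R$ | $\frac{35}3+48\zeta_3$ | $17+\frac{112}3\zeta_2-\frac{20}3\zeta_3$ |
| SM, $L$ | $\frac{67}6+24\zeta_3$ | $\frac{33}2+\frac{58}3\zeta_2-\frac{14}3\zeta_3$ |
| MSSM, $R$ | $\frac{16}3+96\zeta_3$ | $\frac{16}3+\frac{320}3\zeta_2-\frac{128}3\zeta_3$ |
| MSSM, $L$ | $\frac{40}3+48\zeta_3$ | $\frac{40}3+\frac{176}3\zeta_2-\frac{80}3\zeta_3$ |

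The electroweak terms follow in the same way. The terms without gauge couplings coincide with those of the field anomalous dimension.

## V. Conclusions

We have extended the massive logarithms of asymptotic top production beyond one loop. The results are the following.

1) To first order in the gauge couplings, Eq. (3.6) reduces the collinear anomalous dimension, at any loop order, to the field anomalous dimension and a gaugeless vertex with one loop fewer.

2) Equations (2.2) and (4.1)–(4.5) give every two-loop logarithm by which top and charm production differ. In the MSSM the slope of the amplitude ratio still depends on no supersymmetric mass.

3) The one-loop rule relating the MSSM to the SM fails at two loops. For example, with a right-handed lepton and negligible $y_b$, the ratio ${\cal S}_R/{\cal S}_L$ equals 2 at one loop in both models. Its relative strong correction is $15\alpha_s/\pi$ in the SM and zero in the MSSM.

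4) Equations (3.9)–(3.11) give the three-loop terms linear in the gauge couplings. Terms such as $a_3^2a_t$ are not determined and may be of similar size. They are needed, together with the two-loop hard coefficient, for a three-loop slope.

## Appendix A: The gaugeless vertex

### 1. The triangle with a general index

Write the inverse propagator as $\not\ell\,(1+\Pi)$ or $\ell^2(1+\Pi)$. A one-loop graph gives $\Pi=hB_0$, where

$$
B_0=\int\frac{[dr]}{r^2(\ell-r)^2}=\frac1\epsilon+2-\ln\frac{-\ell^2}{\mu^2}+O(\epsilon).
$$

For later use we raise the power of the line that does not carry the current by $\eta$. The vertices are

$$
\{\Gamma^\mu_\psi,\Gamma^\mu_\phi,\Gamma^\mu_0\}=-2h\int[dr]\,
\frac{\big\{q_\psi(\not\ell-\not r)\gamma^\mu(\not p-\not r),\ \ q_\phi\not r\,(\ell+p-2r)^\mu,\ \ \tfrac q4{\rm tr}[\not r(\not\ell-\not r)\gamma^\mu(\not p-\not r)]\big\}}{r^2(-r^2/\mu^2)^\eta\,(\ell-r)^2(p-r)^2}.
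$$

The first two refer to an external fermion and the third to an external scalar. Define $P$ and $\alpha$ by $\not\ell\,\Gamma^\mu u=(2Pp^\mu+\alpha\not k\gamma^\mu)u$, or by $\Gamma_0^\mu=2Pp^\mu$, up to terms in $k^\mu$. Then

$$
\delta A=\frac{P-q\Pi}{(1+\omega)(1+\Pi)},\qquad\delta E=\frac{\alpha-q\Pi}{(1+\omega)(1+\Pi)} .
\tag{A1}
$$

Assign the Feynman parameters $t$ and $(1-t)x$ to $(\ell-r)^2$ and $r^2$. The combined denominator is $t(1-t)K^2(1+x\omega)$. Set $\mu=K$, $\nu=\epsilon+\eta$, and

$$
N=2h\,e^{\epsilon\gamma_E}\frac{\Gamma(\nu)B(1-\nu,2-\epsilon)}{\Gamma(1+\eta)},\qquad
\langle g\rangle=\int_0^1\frac{x^\eta g(x)\,dx}{(1+x\omega)^{1+\nu}} .
$$

The Dirac algebra and the $t$ integration give

$$
\begin{aligned}
\alpha_\psi&=Nq_\psi(1-\epsilon-\nu)\langle1+x\omega\rangle,& P_\psi&=\alpha_\psi+N\nu q_\psi(1+\omega)\langle x\rangle,\\
\alpha_\phi&=Nq_\phi\langle1+x\omega\rangle,& P_\phi&=\alpha_\phi-N\nu q_\phi(1+\omega)\langle x\rangle,
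\end{aligned}
\tag{A2}
$$

$$
P_0=\tfrac12Nq\,\big\langle[1-\epsilon+(2-\epsilon)x](1+x\omega)-\nu(1-x)\big\rangle .
$$

The self-energies with the same modified line are

$$
\Pi_\psi=\Pi_0=N(1+\omega)^{-\nu},\qquad \Pi_\phi=\frac{1-\nu}{1-\epsilon}\,\Pi_\psi .
$$

Integration by parts in $x$ shows that

$$
(1+\omega)^{-\nu}=\langle1+\eta+(1-\epsilon)x\omega\rangle=\langle(2+\eta)x+(2-\epsilon)x^2\omega\rangle .
$$

It follows that

$$
\begin{aligned}
P_\psi-q_\psi\Pi_\psi&=-N\nu q_\psi\langle2-x\rangle,&(\alpha_\psi-q_\psi\Pi_\psi)_{\omega=0}&=-\frac{2N\nu q_\psi}{1+\eta},\\
P_\phi-q_\phi\Pi_\phi&=-N\nu q_\phi\Big\langle x-\frac\eta{1-\epsilon}\Big\rangle,&(\alpha_\phi-q_\phi\Pi_\phi)_{\omega=0}&=\frac{N\nu q_\phi\,\eta}{(1+\eta)(1-\epsilon)},\\
P_0-q\Pi_0&=-N\nu q\langle1\rangle .
\end{aligned}
\tag{A3}
$$

### 2. One loop

Here $\eta=0$ and $N=hB_0(k^2)$. At $\omega=-1$, Eq. (A2) gives the on-shell vertex $hB_0(q-2\epsilon q_\psi)/(1-\epsilon)$. Its finite part is Eq. (2.3).

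Let $H(z)=\int_0^1dx\,(1-x^z)/(1-x)=\zeta_2z-\zeta_3z^2+\dots$. Doing the $x$ integration first, one finds

$$
\int_0^\infty\frac{\langle1\rangle\,d\omega}{1+\omega}=\frac{H(\epsilon)}\epsilon,\qquad
\int_0^\infty\frac{\langle1-x\rangle\,d\omega}{1+\omega}=\frac{1-H(\epsilon)}{1-\epsilon}.
$$

Through order $\epsilon$, each graph therefore contributes to Eq. (3.5) the amount

$$
F=h(1+3\epsilon)\times
\begin{cases}2qH(\epsilon)/\epsilon-2q_\phi-4q_\psi H(\epsilon)&\text{(fermion)},\\ 2q(1-\epsilon)H(\epsilon)/\epsilon&\text{(scalar)}.\end{cases}
$$

The limit $\epsilon\to0$ gives $\bar F^{(1)}$. The terms of order $\epsilon$ are, respectively,

$$
F_1=h\big[2q(\zeta_2-\zeta_3)+q_\phi(4\zeta_2-6)\big],\qquad F_1=hq\,(4\zeta_2-2\zeta_3).
\tag{A4}
$$

### 3. Two loops

The interactions of Section III C have no one-loop correction to the Yukawa vertex. For an external fermion, the two-loop graphs are thus the one-loop graphs with one corrected internal line. This line either carries the current or does not. The combinations in Eq. (A1) have no overall divergence, so we may insert renormalized subgraphs and work at $\epsilon=0$.

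The three-point function of a line with the current is conformally covariant at one loop, since the $\beta$ functions first affect it at two loops. Conformal symmetry allows one structure for a scalar and two for a Weyl fermion [14].

Let $\Delta_\psi(z)$ and $\Delta_\phi(z)$ be the free propagators in position space, and $G_\psi^\mu$, $G_\phi^\mu$ the free three-point functions for unit charge. Each corrected propagator is the free one times a factor proportional to $(z^2)^{-\gamma}$. With the same factors, the corrected three-point functions are

$$
q_\phi G^\mu_\phi\qquad\text{and}\qquad e\,G^\mu_\psi+(q_\psi-e)\,\frac{\Delta_\psi}{\Delta_\phi}\,G^\mu_\phi .
$$

When the current approaches one end of the fermion line, only $G_\psi^\mu$ generates the $E$ structure. Hence $e=E(0)=q_\psi-\hat q_\psi$, by Eq. (A3).

Multiply these functions by the other propagator. For $z\ne0$ the vertex is then the free triangle with charges $e$ and $v=q-e$, times $(z^2)^\eta$, where $\eta=-\gamma_\psi-\gamma_\phi$. This power can be assigned to the line without the current, which gives the integrals already computed. Terms supported at $z=0$ cancel in Eq. (A1) by the Ward identity.

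The normalization is fixed by the self-energy of the same graph. A corrected propagator carries the factor $1+\gamma[\ln(-r^2/\mu^2)-2]$, and $N\nu=h(1+\frac32\eta)$ to this order. The expressions for $\Pi_\psi$ and $\Pi_\phi$ then give, at $-\ell^2=\mu^2$,

$$
\tilde h\equiv-\frac{d\Pi}{d\ln(-\ell^2)}=h\big(1-\tfrac52\gamma_\psi-\tfrac72\gamma_\phi\big).
\tag{A5}
$$

In Eq. (A3) we must replace $N\nu$ by $\tilde h$ in $\Gamma_\psi$ and by $\tilde h/(1-\eta)$ in $\Gamma_\phi$. Since $1/(1+\Pi)=(1-2\gamma_i)(1+\omega)^{\gamma_i}$ at one loop, we find

$$
\begin{aligned}
\delta A&=-\sum\tilde h(1-2\gamma_i)(1+\omega)^{\gamma_i-1}\Big\langle q+(1-x)\Big(e-\frac v{1-\eta}\Big)\Big\rangle,\\
\delta E(0)&=\sum\frac{\tilde h(1-2\gamma_i)}{1+\eta}\Big(\frac{v\eta}{1-\eta}-2e\Big).
\end{aligned}
\tag{A6}
$$

Write $(1+\omega)^{\gamma_i}=(1+\omega)^\eta[1+\rho\ln(1+\omega)]$, and use

$$
\int_0^\infty\frac{(1+\omega)^{\eta-1}d\omega}{(1+x\omega)^{1+\eta}}=\frac{x^{-\eta}-1}{\eta(1-x)},\qquad
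\int_0^1\!dx\!\int_0^\infty\!d\omega\,\frac{\{1,\,1-x\}\ln(1+\omega)}{(1+\omega)(1+x\omega)}=\{2\zeta_3,\,\zeta_2\}.
$$

Through two loops this gives

$$
F_0=\sum\tilde h(1-2\gamma_i)\Big\{2q\frac{H(\eta)}\eta-v\frac{2-\eta}{1-\eta^2}+2\rho\big[2\zeta_3q+\zeta_2(q_\psi-q_\phi)\big]\Big\}.
\tag{A7}
$$

The renormalization group equation of the propagator, with the one-loop constant $\Pi=2\gamma_i$, implies

$$
\sum\tilde h(1-2\gamma_i)=\gamma_i+\gamma_i^{(2)}-2\,{\cal D}\gamma_i .
\tag{A8}
$$

By Eq. (3.6) we must add $\frac12\sum\rho F_1$ to Eq. (A7). Expanding the sum, with $\sum h\eta=\gamma_i^2-{\cal D}\gamma_i$, gives Eq. (3.9).

For an external scalar the conformal structure is unique, and the braces in Eq. (A7) become $2qH(\eta)/\eta+4\zeta_3q\rho$. Here $-\eta$ is the sum of the anomalous dimensions of the two internal fermions, and $\rho=\gamma_i-\eta$. Two further graphs contain quartic couplings. The graph in which the two scalars leaving the current rejoin at a single vertex is proportional to $k^\mu$ and does not enter $A$. The sunset graph has the same conformal structure with $\eta=0$, and contributes $2\zeta_2q$ times its share of $\gamma_i^{(2)}$. Equations (A4) and (A8) then give Eq. (3.10).

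## Appendix B: Checks

**(a) Adjoint scalars.** Take $N_\epsilon$ adjoint scalars with coupling $a_e$, so that $h=N_\epsilon C_Fa_e/2$. The mixed term of Eq. (3.8) is

$$
a_3a_eN_\epsilon\Big[\tfrac{11}2C_AC_F-\big(2+\tfrac{\pi^2}3\big)C_F^2\Big].
$$

The single pole of the logarithm of the form factor must be half of this. It agrees with the direct two-loop calculation of Gnendiger, Signer and Stöckinger [9], Eq. (4.2b).

**(b) Fermion against scalar.** Apply Eq. (3.8) to a chiral multiplet $i$ coupled to multiplets $j,k$. In units of $\gamma_i$, the mixed terms are:

- $\frac{17}4(C_j+C_k)-(\frac32+4\zeta_2)C_i$ from gauge bosons;
- $-\frac74(C_j+C_k)$ from gaugino corrections to the internal lines;
- $-\frac32C_i$ from the gaugino graph;
- $C_i-\frac12(C_j+C_k)$ from the conversion of the Yukawa couplings to $\overline{\rm DR}$ [15].

Their sum is $2(C_j+C_k-C_i)-4\zeta_2C_i$. This agrees with Eq. (3.11), which was derived from the scalar and the superfield anomalous dimension.

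**(c) The two-loop vertex.** Equations (A5) and (A8) reproduce the known value $\gamma_i^{(2)}=-\sum h(\frac12\gamma_\psi+\frac32\gamma_\phi)$. In addition, supersymmetry requires $A$ to be equal for fermion and scalar, so that $\sum\tilde h\,[e-v/(1-\eta)]$ must vanish. With $\hat q_\psi=\gamma_jq_j$, the corrections to $\tilde h$ contribute $h(q_j-q_k)(\gamma_j-\gamma_k)$ to this sum. The corrections to the bracket contribute the opposite amount.

**(d) Conformal limit.** If the gaugeless theory is conformal, the argument of Appendix A for a scalar is exact, with $\eta=\gamma$ the full anomalous dimension and $\rho=0$. It gives

$$
\gamma^{\rm col}=\gamma^{\rm fld}-2C_i-4C_iH(\gamma).
$$

The same function arises when the large-spin factor $\Gamma(\Delta)^2/\Gamma(\Delta-\tau/2)^2$ of Ref. [16], with $\Delta=1+\gamma$, is expanded around zero exchanged twist $\tau$. That observation suggested the present calculation, but it is not used in the derivation.
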